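\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Cx}{{\mathbb C^\times}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}\newcommand{\CE}{\mathcal E}\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}\newcommand{\CM}{\mathcal M}\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}\newcommand{\CP}{\mathcal P}\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}\newcommand{\CX}{\mathcal X}\newcommand{\CY}{\mathcal Y}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}\newcommand{\sC}{\mathsf C}
\newcommand{\sH}{\mathsf H}\newcommand{\sN}{\mathsf N}\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\Com}{\mathsf{Com}}\newcommand{\YD}{\mathsf{YD}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
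\newcommand{\HC}{\mathrm{HC}}\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Fun}{\mathrm{Fun}}\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ind}{\mathrm{Ind}}\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Vect}{\mathrm{Vect}}\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\AGG}{A_{G/G_{ad}}}
\newcommand{\be}{\begin{equation}}\newcommand{\ee}{\end{equation}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{D-convolution categories, Drinfeld doubles and derived centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a complex affine algebraic group. Niu described the asymptotic derived categories of D-modules on $G$, of D-modules on $G/G_{ad}$ and of Harish-Chandra bimodules, as triangulated monoidal categories, by three graded Hopf algebras. We show that these Hopf algebras also determine the higher structure. The $R$-matrix gives the Boyarchenko--Drinfeld braiding on the whole derived category. All three equivalences hold for monoidal $\infty$-categories, and the one for $G/G_{ad}$ holds for framed $E_2$-categories, whichever enhancement is chosen. We compute the $E_2$-centers of the other two categories by Drinfeld doubles, which proves Niu's predictions. The computation rests on a description of the center of the coderived category of any graded Hopf algebra with bijective antipode.
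\end{abstract}

\tableofcontents

\section{Introduction}

Fix a complex affine algebraic group $G$, which need not be connected or reductive. Convolution makes each of the categories
\be
\CD_\hbar(G)^\Cx,\qquad D(\HC_\hbar(G)^\Cx),\qquad \CD_\hbar(G/G_{ad})^\Cx
\ee
monoidal. These are the asymptotic versions, defined through Rees algebras, of the derived categories of D-modules on $G$, of Harish-Chandra bimodules, and of D-modules on the adjoint quotient. Starting from the Koszul duality of Beilinson and Drinfeld \cite{BeD}, Niu \cite[Theorem 1.1]{Niu} obtained equivalences of triangulated monoidal categories
\be\label{eq:niu}
\begin{gathered}
\CD_\hbar(G)^\Cx\simeq D_{qs}(\CA_G\Mod^\Cx),\qquad D(\HC_\hbar(G)^\Cx)\simeq D_{qs}(H_G\Mod^\Cx),\\
\CD_\hbar(G/G_{ad})^\Cx\simeq D_{qs}(\AGG\Mod^\Cx).
\end{gathered}
\ee
Here $\CA_G$, $H_G$ and $\AGG$ are graded Hopf algebras, and $D_{qs}$ is a localization recalled in Section \ref{sec:cat}. Niu also showed that the doubles $D(\CA_G)$ and $D(H_G)$ differ by a twist, and that $\AGG$ is the quotient of $D(\CA_G)$ by a central element $\delta^*$. Thus $\AGG$ has an $R$-matrix. It also has a ribbon element.

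Three statements linking these structures to geometry were left open. The introduction of \cite{Niu} expects the $R$-matrix to give the braiding of Boyarchenko and Drinfeld \cite{BoD}; what is shown there is that it gives the braiding of \cite{BFO} on the standard heart. In \cite[Remark 4.2]{Niu} it is predicted that $D(\CA_G)$ computes the center of $\CD_\hbar(G)^\Cx$, and that the identification of the two centers by the twist survives in the derived setting. We prove all three statements, including their higher coherences.

An \emph{enhancement} of a monoidal triangulated category is a presentable stable monoidal $\infty$-category, with tensor product preserving colimits in each variable, together with an exact monoidal equivalence between its homotopy category and the given category. For a braided category we ask for an $E_2$-monoidal $\infty$-category and a braided equivalence. For a balanced category, that is, a braided category with a twist, we ask for a framed $E_2$-monoidal $\infty$-category and a balanced equivalence. Each $D_{qs}$ has a natural enhancement, obtained by localizing in the $\infty$-categorical sense, and we denote it by the same symbol.

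\begin{Thm}\label{Thm:main}
The equivalences \eqref{eq:niu} can be strengthened as follows.
\begin{enumerate}
\item On the whole of $\CD_\hbar(G/G_{ad})^\Cx$, the $R$-matrix of $\AGG$ gives the Boyarchenko--Drinfeld braiding, and the inverse of the ribbon element gives their twist.
\item Every enhancement of the balanced category $\CD_\hbar(G/G_{ad})^\Cx$ is equivalent, as a framed $E_2$-monoidal $\infty$-category, to $D_{qs}(\AGG\Mod^\Cx)$. Every enhancement of $\CD_\hbar(G)^\Cx$, respectively of $D(\HC_\hbar(G)^\Cx)$, is equivalent as a monoidal $\infty$-category to $D_{qs}(\CA_G\Mod^\Cx)$, respectively to $D_{qs}(H_G\Mod^\Cx)$.
\end{enumerate}
\end{Thm}

We now turn to centers. The center of a monoidal $\infty$-category depends on the base over which it is taken, and here there are three natural bases: complexes $\Vect$, complexes with a $\Cx$-action $\Gr$, and complexes of $\Cx$-equivariant $\C[\hbar]$-modules $\Fil$. We compute all three centers.

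\begin{Thm}\label{Thm:center}
Let $\CX$ be either $\CD_\hbar(G)^\Cx$ or $D(\HC_\hbar(G)^\Cx)$. There are equivalences of $E_2$-monoidal $\infty$-categories
\be
\begin{aligned}
\CZ_\Fil(\CX)&\simeq D_{qs}(\AGG\Mod^\Cx),\\
\CZ_\Gr(\CX)&\simeq D_{qs}(D(\CA_G)\Mod^\Cx)\simeq D_{qs}(D(H_G)\Mod^\Cx),\\
\CZ_\Vect(\CX)&\simeq D_{qs}(D(\Cx\ltimes H_G)\Mod),
\end{aligned}
\ee
where the $E_2$-structures on the right come from the $R$-matrices. The restriction functors from the first line to the second, and from the second to the third, are never equivalences.
\end{Thm}

\begin{Rem}
The second line is the prediction of \cite[Remark 4.2]{Niu}. That remark regards the identification of the center with $\CD_\hbar(G/G_{ad})$ in \cite{BG} as mistaken. By Theorem \ref{Thm:center} both answers are correct, over different bases.
\end{Rem}

We can also remove $\hbar$ and the $\Cx$-action. Let $\Omega_G^{dR}$ be the de Rham complex of $G$, a DG Hopf algebra.

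\begin{Cor}\label{Cor:one}
Localize the braided category of smooth DG modules over the double of $\Omega_G^{dR}$ at the $D$-quasi-isomorphisms. The result is $E_2$-monoidally equivalent to $\CZ_\Vect(\CD(G))$ and to $\CZ_\Vect(D(\HC(G)))$. Its homotopy category is $\CD(G/G_{ad})$ with the Boyarchenko--Drinfeld braiding.
\end{Cor}

\subsection{Centers from Hopf algebras}

Centers of this kind have usually been computed geometrically. Ben-Zvi, Francis and Nadler \cite{BFN} treat quasi-coherent sheaves on perfect stacks. The Morita equivalence of $\CD(G)$ with $D(\HC(G))$, and the identification of their center with $\CD(G/G_{ad})$, are due to Beraldo \cite{Be1,Be2} and use Gaitsgory's 1-affineness theorem \cite{Ga}. An asymptotic version appears in \cite{BG}. What is new in the first line of Theorem \ref{Thm:center} and in Corollary \ref{Cor:one} is therefore the description of the $E_2$-structure by an $R$-matrix. Such a description was proposed on physical grounds by Dimofte and Niu \cite{DN}. Our starting point is algebraic.

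\begin{Thm}\label{Thm:hopfintro}
Let $K$ be a graded Hopf algebra with bijective antipode over an algebraically closed field. The center of the coderived $\infty$-category of $K$-comodules is $E_2$-monoidally equivalent to the category of DG Yetter--Drinfeld modules, localized at the maps whose cone is coacyclic as a comodule.
\end{Thm}

No finiteness or commutativity is assumed. We prove a version relative to a central Hopf subalgebra (Theorem \ref{Thm:hopf}) and apply it to the dual of $\Cx\ltimes H_G$. The proof is a derived form of the monadic description of centers of Day--Street \cite{DS} and Brugui\`eres--Virelizier \cite{BV}. Relative $E_2$-centers attached to bialgebras are also studied by Chen and Fu \cite{CF}. To reach $\CD_\hbar(G)^\Cx$, we show that Niu's twist is the associator of a Morita bimodule. We then use the Morita invariance of centers, which goes back to Schauenburg \cite{Sc}.

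\subsection{Uniqueness of enhancements}

The category $\CD_\hbar(G/G_{ad})^\Cx$ is in general not the derived category of its standard heart. The Hopf algebra provides a different abelian subcategory. Convolution is exact on it, and its bounded derived category embeds fully faithfully. This is the source of Theorem \ref{Thm:main}(2). The argument follows the pattern of Lunts--Orlov \cite{LO} and Antieau \cite{An}, who treat enhancements without tensor products; see \cite{BRW} for symmetric monoidal uniqueness in homotopy theory. Passing from a balanced abelian category to a framed $E_2$-category by localization is standard, see for instance Negron \cite{Ne}. Our argument needs the weights, and we do not claim uniqueness after setting $\hbar=1$.

\subsection{Organization and conventions}

\begin{itemize}
\item Section \ref{sec:cat} states the results of \cite{Niu} that we use and compares $D_{qs}$ with coderived categories.
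\item Section \ref{sec:hopf} proves Theorem \ref{Thm:hopfintro}, and Theorem \ref{Thm:center} for Harish-Chandra bimodules.
\item Section \ref{sec:morita} constructs the Morita bimodule and completes the proof of Theorem \ref{Thm:center}.
\item Section \ref{sec:braid} proves Theorem \ref{Thm:main} and Corollary \ref{Cor:one}.
\item Appendix \ref{app} collects the $\infty$-categorical facts used throughout.
\end{itemize}

As in \cite{Niu}, \emph{degree} refers to the cohomological grading and \emph{weight} to the $\Cx$-action. Graded Hopf algebras have zero differential. Formulas are read in the symmetric monoidal category of complexes, so Koszul signs are suppressed; $\sigma$ is the symmetry. We write $\Delta a=a_1\otimes a_2$, and $v\mapsto v_0\otimes v_1$ for a right coaction. A smooth module over the linear dual of a coalgebra is the same as a right comodule, and all modules over topological algebras are smooth. Sans-serif letters denote categories of DG modules, and the corresponding calligraphic letters denote their $\infty$-categorical localizations.

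\section{D-convolution categories and their Hopf algebras}\label{sec:cat}

\subsection{The Hopf algebras and their doubles}

Let $x_i$ be a basis of $\fg$ and $c^i$ the dual basis, placed in degree $1$. Let $E$ be the algebra obtained from $\bigwedge\fg^*[-1]$ by adjoining an element $\delta$ of degree $1$, such that $\delta^2=0$ and $[\delta,-]$ is the Chevalley--Eilenberg differential.

For a smooth affine variety $X$, the algebra $\CA_X$ is obtained in the same way from the forms $\Omega_X$ and the de Rham differential. Viewing the $c^i$ as left-invariant forms, we have $\CA_G=\CO_G\otimes E$ as a vector space. Its coproduct $\Delta_\CA$ is pullback along the multiplication of $G$, with $\delta$ primitive.

Put $H_G=\Dist(G)\ltimes E$, where $\Dist(G)=\CO_G^*$. Its coproduct $\Delta_H$ extends that of $\Dist(G)$, the $c^i$ are primitive, and $\Delta_H\delta=\delta\otimes1+1\otimes\delta+\sum x_i\otimes c^i$. Note that
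\be\label{eq:coideal}
\Delta_\CA(E)\subset E\otimes\CA_G,\qquad \Delta_H(E)\subset H_G\otimes E.
\ee
In all these algebras, and in their duals and doubles, weight equals degree.

\begin{Thm}[{\cite[Theorem 4.1, Sections 4.1--4.3]{Niu}}]\label{Thm:twist}
The double $D(\CA_G)$ contains $H_G$ as a subalgebra, compatibly with the two copies of $E$, and has the following properties.
\begin{enumerate}
\item Its $R$-matrix is $\CR_\CA=\CR_G\CR_E$. Here $\CR_G\in\CO_G\widehat\otimes\Dist(G)$ is the canonical element, and $\CR_E\in E\otimes D(\CA_G)$ is invertible.
\item Twisting by $\CF=(\CR_G^{21})^{-1}$ gives the quasi-triangular Hopf algebra $D(H_G)$. In particular $\Delta_H=\CF\Delta_\CA\CF^{-1}$.
\item The element $\delta^*$ dual to $\delta$ is central and primitive, and $D(\CA_G)/(\delta^*)=\AGG$. Multiplication identifies $H_G^*$ with $\bigwedge\fg[1]\otimes\bigwedge(\delta^*)\otimes\CO_G$.
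\end{enumerate}
\end{Thm}

To absorb the weights into the Hopf algebra, put $K_G=H_G^*[t^{\pm1}]$, with $t$ central and grouplike of degree $0$. The coproduct of $a\in H_G^*$ in $K_G$ is $a_1\otimes t^{\mathrm{wt}(a_1)}a_2$. The antipode is bijective, as it is for $H_G^*$. A $K_G$-comodule is an $H_G^*$-comodule with a compatible weight decomposition, the coaction being $v\mapsto v_0\otimes t^{\mathrm{wt}(v_0)}v_1$. We write $\Cx\ltimes H_G$ for the dual of $K_G$. Smooth modules over a double are the same as Yetter--Drinfeld modules \cite[Appendix A.2]{Niu}.

Let $\sN$, $\sC$, $\sH$, $\sY_\Fil$, $\sY_\Gr$ be the categories of $\Cx$-equivariant DG modules over $E$, $\CA_G$, $H_G$, $\AGG$, $D(\CA_G)$ respectively. Let $\sY_\Vect$ be the category of DG modules over $D(\Cx\ltimes H_G)$. Each of these six categories has a forgetful functor to $\sN$.

\subsection{Koszul duality and coderived categories}

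Let $U=U_\hbar(\fg)$ be the Rees algebra, with $\fg$ and $\hbar$ in degree $0$ and weight $-1$. For $N\in\sN$ consider the complex
\be\label{eq:koszul}
U\otimes N,\qquad d=d_N+\textstyle\sum_i(x_i)_R\otimes c^i-\hbar\otimes\delta,
\ee
where $(x_i)_R$ is right multiplication. In any of our six categories, call $N$ \emph{$qs$-acyclic} if \eqref{eq:koszul} is acyclic. A \emph{weak equivalence} is a map with $qs$-acyclic cone, and $D_{qs}$ is the localization at these maps.

This agrees with \cite{Niu}. For $H_G$ it is the definition given there. For $\CA_G$ and $\AGG$, that paper uses the complex of D-modules $N\otimes_{\CO_G}D_G^\hbar=N\otimes U$, with differential $d_N+\sum c^i\otimes(x_i)_L+\delta\otimes\hbar$. The anti-automorphism of $U$ which fixes $\fg$ and negates $\hbar$ identifies this complex with \eqref{eq:koszul}. In particular, the weak equivalences that $\sY_\Gr$ inherits from $\sC$ and from $\sH$ coincide.

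The equivalences \eqref{eq:niu} are induced by these Koszul complexes. Likewise, \eqref{eq:koszul} identifies $\CN$ with the derived category of $\Cx$-equivariant $U$-modules \cite[Section 2.2.2]{Niu}. For $G=1$, objects of $\sH$ are \emph{mixed complexes}, that is, equivariant DG modules over $\bigwedge(\delta)$, and \eqref{eq:koszul} is a symmetric monoidal equivalence from their localization to $\Fil$.

Let $\sX$ be one of the six categories. Let $\sX^\heartsuit\subset\sX$ consist of the objects on which degree equals weight. Such objects have zero differential, and they form a Grothendieck abelian category. Decomposing a DG module according to the value of degree minus weight identifies $\sX$ with the category of complexes in $\sX^\heartsuit$. Boundedness will always refer to this description.

\begin{Lem}\label{Lem:heart}
A $qs$-acyclic object is acyclic, and a bounded below acyclic object is $qs$-acyclic. The resulting functor $D^+(\sX^\heartsuit)\to\CX$ is fully faithful.
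\end{Lem}

\begin{proof}
The algebra $U$ has finite global dimension, so an acyclic complex of free $U$-modules is contractible. If $U\otimes N$ is acyclic, then so is $N=\C\otimes_U(U\otimes N)$.

The functor \eqref{eq:koszul} is exact and commutes with filtered colimits. It therefore kills bounded acyclic complexes, and also bounded below ones, which are unions of their canonical truncations.

Thus a bounded below complex is weakly equivalent to its injective resolution. That resolution is right orthogonal, in the homotopy category, to all $qs$-acyclic objects. This gives full faithfulness.
\end{proof}

Recall that the \emph{coacyclic} objects form the smallest triangulated subcategory of the homotopy category which is closed under direct sums and contains the totalizations of short exact sequences. The quotient is the coderived category $D^{co}$. An exact DG functor that preserves sums preserves coacyclic objects. For modules over a noetherian ring and for comodules over a coalgebra, $D^{co}$ is the homotopy category of DG objects whose underlying graded object is injective. It is compactly generated by the finitely generated, respectively finite-dimensional, objects. See \cite[Sections 3.7, 3.11, 4.4, 5.5]{Po} and \cite{Kr}.

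The next statement is noted in \cite[Section 2.2]{Niu}. We include a proof because we rely on it.

\begin{Prop}\label{Prop:co}
In $\sN$, $\sC$ and $\sH$, an object is $qs$-acyclic if and only if it is coacyclic.
\end{Prop}

\begin{proof}
The functor \eqref{eq:koszul} kills coacyclic objects, so there is a functor $D^{co}\to D_{qs}$ preserving sums. The noetherian objects of $\sX^\heartsuit$ are compact generators of the source. On both sides the maps between their shifts are the Ext groups of $\sX^\heartsuit$, by Lemma \ref{Lem:heart}. It suffices to show that their images are compact. The functor is then fully faithful, and so has zero kernel.

For $\sN$ the image is a bounded complex of finitely generated free $U$-modules. For $\sC$ it is a bounded complex of modules induced from coherent $\CO_G$-modules, which is perfect because $G$ is smooth. For $\sH$ it is a bounded complex of bimodules $U\otimes V$, with $V$ a finite-dimensional representation of $G\times\Cx$. We have $\mathrm{RHom}(U\otimes V,-)=\mathrm{RHom}_{G\times\Cx}(V,-)$. This functor preserves sums, because in characteristic zero the homological dimension of $\Rep(G)$ is at most the dimension of the unipotent radical.
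\end{proof}

Tensor products over $\C$ are exact and preserve sums, so they preserve weak equivalences in each variable. By Appendix \ref{app:loc}, the localizations $\CC$ and $\CH$ are $\Fil$-linear monoidal $\infty$-categories. For $\CB=\Fil,\Gr,\Vect$, the localization $\CY_\CB$ is $E_2$-monoidal. By Theorem \ref{Thm:twist}(2), the two $E_2$-structures on $\CY_\Gr$ coming from $D(\CA_G)$ and $D(H_G)$ are equivalent, and the same holds for $\CY_\Fil$.

\section{Derived centers for graded Hopf algebras}\label{sec:hopf}

\subsection{Yetter--Drinfeld modules}

In Sections \ref{sec:hopf}.1--\ref{sec:hopf}.3 the ground field $k$ is arbitrary. Let $K$ be a graded Hopf algebra with bijective antipode $S$, and let $B\subset K$ be a central Hopf subalgebra with augmentation ideal $B^+$. We use the quotient Hopf algebras
\be
\bar K=K/B^+K,\qquad K^e=K\otimes_BK^{op}.
\ee
Write $\Com(K)$ for the DG right comodules and $D^{co}(K)$ for their coderived $\infty$-category. The latter is monoidal, its unit is compact, and its finite-dimensional generators have left and right duals. For $K$-comodules $V$ and $W$, let $V\boxtimes W$ be the space $V\otimes W$ regarded as a $K^e$-comodule.

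Let $\YD(K,B)$ be the category of DG right $K$-comodules $M$ with a left action of $\bar K$ such that
\be\label{eq:yd}
(am)_0\otimes(am)_1=a_2m_0\otimes a_3m_1S^{-1}(a_1),\qquad a\in K.
\ee
Equivalently, the isomorphism
\be\label{eq:half}
c_{V,M}:V\otimes M\to M\otimes V,\qquad v\otimes m\mapsto v_1m\otimes v_0
\ee
is colinear for every comodule $V$. These maps make $\YD(K,B)$ braided, with $K$ acting on tensor products through $\Delta^{op}$. A $B$-comodule with trivial action lies in $\YD(K,B)$, and both of its braidings with any object equal $\sigma$. So the braided structure is $\Com(B)$-linear.

Let $\CY(K,B)$ be the localization at the maps whose cone is coacyclic in $\Com(K)$. The forgetful functor $u$ to $\Com(K)$ has the left adjoint
\be\label{eq:free}
L(X)=\bar K\otimes X,\qquad\text{with coaction}\quad\bar a\otimes x\mapsto\bar a_2\otimes x_0\otimes a_3x_1S^{-1}(a_1).
\ee
Both functors are exact and preserve sums, so the adjunction descends to the localizations. There $u$ is conservative and preserves colimits. Hence $\CY(K,B)$ is compactly generated by the $L(V)$ with $V$ finite-dimensional.

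The functor $(M,X)\mapsto M\otimes X$, with the monoidal structure given by \eqref{eq:half}, is an action of $\YD(K,B)$ on $\Com(K)$ in $\Com(B)$-linear monoidal categories. Put $\CB=D^{co}(B)$. By Appendices \ref{app:loc} and \ref{app:center} we obtain an $E_2$-monoidal functor
\be
\Phi:\CY(K,B)\longrightarrow\CZ_\CB(D^{co}(K)).
\ee

\begin{Thm}\label{Thm:hopf}
Suppose that
\begin{enumerate}
\item[(a)] $K$ is a free graded $B$-module, and
\item[(b)] every simple graded $K^e$-comodule is of the form $V\boxtimes W$.
\end{enumerate}
Then $\Phi$ is an equivalence.
\end{Thm}

If $B=k$ is algebraically closed, both conditions hold: simple graded comodules are finite-dimensional with only scalar endomorphisms, so those of a tensor product are tensor products. This gives Theorem \ref{Thm:hopfintro}. We prove Theorem \ref{Thm:hopf} by first replacing bimodules over $D^{co}(K)$ with modules over $D^{co}(K^e)$, and then comparing monads.

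\subsection{The enveloping Hopf algebra}

By (a), $K^e$ is a nonzero free $B$-module, so $B$ is a Hopf subalgebra of $K^e$ as well as of $K$. For a comodule over $K$ or $K^e$, let $\Gamma$ denote the largest subcomodule whose coaction has coefficients in $B$. The next lemma uses an argument of Takeuchi \cite{Ta}.

\begin{Lem}\label{Lem:inj}
If $X$ and $Y$ are injective graded $K$-comodules, then $X\boxtimes Y$ is an injective $K^e$-comodule, and $\Gamma(X\boxtimes Y)=\Gamma X\otimes\Gamma Y$.
\end{Lem}

\begin{proof}
Injective comodules are summands of sums of shifts of $K$, so we may take $X=Y=K$. Put $T=K\otimes K^{op}$. Let $J\subset B\otimes B$ be the image of $b\mapsto b_1\otimes Sb_2$. This is a central subalgebra of $T$, with $\Delta J\subset T\otimes J$ and $K^e=T/J^+T$. Multiplication gives $J\otimes(1\otimes B)\cong B\otimes B$, so $T$ is free over $J$ by (a). The map
\be
T\otimes_JT\to T\otimes K^e,\qquad x\otimes y\mapsto xy_1\otimes\bar y_2
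\ee
is bijective, with inverse $x\otimes\bar y\mapsto xS(y_1)\otimes y_2$. For a left $K^e$-comodule $P$, flatness now gives
\be
T\otimes_J(T\,\square_{K^e}P)\cong(T\otimes K^e)\,\square_{K^e}P=T\otimes P,
\ee
where $\square$ is the cotensor product. By faithful flatness, $T\,\square_{K^e}(-)$ is exact. So $\Hom(-,T)$ is exact on finite-dimensional comodules, and $T$ is injective. Taking $P=k$ shows that the coinvariants of $T$ are exactly $J$.

Finally, $\Gamma T$ is a Hopf module over $B$, acting as $1\otimes B$, with coinvariants $J$. The fundamental theorem of Hopf modules gives $\Gamma T=J\cdot(1\otimes B)=B\otimes B=\Gamma K\otimes\Gamma K$.
\end{proof}

\begin{Lem}\label{Lem:env}
The functor $\boxtimes$ induces a monoidal equivalence
\be
D^{co}(K)\otimes_\CB D^{co}(K)^{rev}\simeq D^{co}(K^e).
\ee
\end{Lem}

\begin{proof}
The functor $\boxtimes$ is monoidal and $\Com(B)$-bilinear, and in each variable it is exact and preserves sums. So it induces a colimit-preserving monoidal functor $F$ as displayed.

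The differential of a finite-dimensional DG comodule over $K^e$ preserves the socle filtration. Each subquotient is homotopy equivalent to a sum of simple comodules. By (b), the image of $F$ therefore generates the target. It remains to prove that $F$ is fully faithful.

The source is generated by dualizable objects, so it suffices to show that $\Hom(1,Z)\to\Hom(1,FZ)$ is an equivalence for all $Z$. The unit functors from $\CB$ to $D^{co}(K)$ and $D^{co}(K^e)$ preserve compact objects. Their right adjoints $R\Gamma$ thus preserve colimits. They are $\CB$-linear, since $\CB$ is generated by dualizable objects. It follows that the unit functor of the source of $F$ has right adjoint $R\Gamma\otimes_\CB R\Gamma$. We are reduced to showing that the canonical map
\be
R\Gamma(X)\otimes R\Gamma(Y)\to R\Gamma(X\boxtimes Y)
\ee
is invertible. On a DG comodule whose underlying graded comodule is injective, $R\Gamma$ is computed by $\Gamma$. Choose such representatives for $X$ and $Y$ and apply Lemma \ref{Lem:inj}.
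\end{proof}

\subsection{Comparing the monads}

\begin{proof}[Proof of Theorem \ref{Thm:hopf}]
Write the coaction of $P\in\Com(K^e)$ as $p\mapsto p_0\otimes(p'\otimes p'')$. For $X\in\Com(K)$, let $P\cdot X$ be $P\otimes X$ with coaction
\be
p\otimes x\mapsto p_0\otimes x_0\otimes p'x_1p''.
\ee
This is well defined because $B$ is central. It is an action of $\Com(K^e)$ with $(V\boxtimes W)\cdot X=V\otimes X\otimes W$. Put $\CE=D^{co}(K^e)$. By Lemma \ref{Lem:env}, the center is $\Fun_\CE(D^{co}(K),D^{co}(K))$.

We first describe $\Phi$ in these terms. For $M\in\YD(K,B)$ define
\be\label{eq:lambda}
\lambda:P\cdot(M\otimes X)\to M\otimes(P\cdot X),\qquad p\otimes m\otimes x\mapsto\epsilon(p'')\,p'm\otimes p_0\otimes x.
\ee
The assignment $a\otimes b\mapsto\epsilon(b)\bar a$ is a Hopf algebra map $K^e\to\bar K$. So $\lambda$ is well defined, invertible, and compatible with tensor products in $P$. It is colinear by \eqref{eq:yd}. For $P=V\boxtimes W$ it is $c_{V,M}\otimes1$. Hence $\Phi(M)$ is the functor $M\otimes-$ with the $\CE$-linear structure $\lambda$, naturally in $M$.

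Now we apply Lemma \ref{Lem:rec} to the unit object of $D^{co}(K)$. The functor $P\mapsto P\cdot1$ is corestriction along the multiplication map $K^e\to K$. Its right adjoint on DG comodules is $X\mapsto X\,\square_KK^e$. The map
\be\label{eq:galois}
K^e\to K\otimes\bar K,\qquad a\otimes b\mapsto ab_1\otimes\bar b_2
\ee
is an isomorphism of left $K$-comodules, with inverse $a\otimes\bar b\mapsto aS(b_1)\otimes b_2$. So the right adjoint is exact and preserves sums, and the adjunction descends to coderived categories. There the right adjoint is conservative, because the left adjoint is essentially surjective.

By \eqref{eq:galois}, the object $A=k\,\square_KK^e$ is identified with $\bar K$ through $\bar a\mapsto a_2\otimes S^{-1}a_1$. Its coaction becomes
\be
\bar a\mapsto\bar a_2\otimes(a_3\otimes S^{-1}a_1),
\ee
and the counit $A\cdot1\to1$ becomes $\epsilon$. Comparing with \eqref{eq:free}, we see that $A\cdot X=uL(X)$. By \eqref{eq:lambda}, the action of $A$ on $\Phi(M)(1)=M$ is
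\be
\bar a\otimes m\longmapsto a_2m\otimes\bar a_1\longmapsto am.
\ee
So the composite $A\cdot X\to A\cdot uL(X)\to uL(X)$ sends $\bar a\otimes x$ to $a(1\otimes x)=\bar a\otimes x$. It is an isomorphism, and Lemma \ref{Lem:rec}(2) shows that $\Phi$ is an equivalence.
\end{proof}

\subsection{The centers of Harish-Chandra bimodules}

\begin{Prop}\label{Prop:HC}
For $\CB=\Vect,\Gr,\Fil$, the $R$-matrix induces an $E_2$-monoidal equivalence $\Phi_\CH:\CY_\CB\to\CZ_\CB(\CH)$. Neither of the functors $\CY_\Fil\to\CY_\Gr\to\CY_\Vect$ is an equivalence.
\end{Prop}

\begin{proof}
By Proposition \ref{Prop:co}, $\CH=D^{co}(K_G)$. Consider the central Hopf subalgebras
\be
\C,\qquad\C[t^{\pm1}],\qquad\C[t^{\pm1}]\otimes\textstyle\bigwedge(\delta^*)
\ee
of $K_G$. Their coderived categories are $\Vect$, $\Gr$ and $\Fil$. For the first one, $\YD(K_G,B)=\sY_\Vect$ by definition. If $t$ acts as the identity, colinearity of \eqref{eq:half} says that the action of $H_G^*$ respects weights and satisfies the Yetter--Drinfeld condition over $H_G^*$. So the second subalgebra gives $\sY_\Gr$. The third imposes $\delta^*=0$ in addition, and gives $\sY_\Fil$.

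Condition (a) follows from Theorem \ref{Thm:twist}(3). Condition (b) has been checked for $B=\C$. In the other two cases, a $K_G^e$-comodule is a comodule, with compatible weight decomposition, over $H_G^*\otimes H_G^*$ or over $H_G^*\otimes_{\bigwedge(\delta^*)}H_G^*$. These coalgebras have non-positive weights, and their weight zero part is $\CO_{G\times G}$. The top weight space of a finite-dimensional comodule is therefore a subcomodule, on which only $\CO_{G\times G}$ coacts. So a simple comodule is an irreducible representation of $G\times G$ placed in a single weight and degree, and (b) holds. Theorem \ref{Thm:hopf} now applies.

The two restriction functors commute with the forgetful functors to $\CH$. The induced maps of monads, evaluated on the unit, are the quotient maps $K_G\to H_G^*\to H_G^*/(\delta^*)$. These complexes have zero differential and neither map is injective. By Lemma \ref{Lem:heart}, neither is a weak equivalence.
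\end{proof}

\section{The Hopf twist and Morita equivalence}\label{sec:morita}

\subsection{A bimodule from the twist}

Let $V\in\sH$, $N\in\sN$ and $X\in\sC$. By \eqref{eq:coideal}, $\Delta_H$ makes $V\otimes N$ an $E$-module $V\rhd N$, and $\Delta_\CA$ makes $N\otimes X$ an $E$-module $N\lhd X$. This defines a left action of $\sH$ and a right action of $\sC$ on $\sN$. An object $M\in\sY_\Gr$ has half-braidings with $\sH$ and with $\sC$, given by the $R$-matrices of $D(H_G)$ and $D(\CA_G)$.

\begin{Lem}\label{Lem:bimod}
\begin{enumerate}
\item The maps $\CF^{13}:(V\rhd N)\lhd X\to V\rhd(N\lhd X)$ make $\sN$ an $(\sH,\sC)$-bimodule category, linear over mixed complexes.
\item For $M\in\sY_\Gr$, the maps $\sigma\CR_E:N\lhd M\to M\rhd N$ form an isomorphism of bimodule endofunctors of $\sN$, natural in $M$. It is linear in $M$ and $N$ over $\Cx$-equivariant complexes, and over mixed complexes when $M$ ranges over $\sY_\Fil$.
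\end{enumerate}
\end{Lem}

\begin{proof}
Both maps are defined, invertible and natural on the underlying complexes, because $\CF\in\Dist(G)\widehat\otimes\CO_G$ and $\CR_E\in E\otimes D(\CA_G)$. We must check their $E$-linearity and the coherence diagrams. Each of these conditions is an equality of natural maps between tensor products of underlying complexes. Such an equality passes to subobjects and quotients in each variable.

Every $V\in\sH$ embeds in the Yetter--Drinfeld module $H_G^*\otimes V$. Every $X\in\sC$ is a quotient, by $1\otimes\epsilon$, of the Yetter--Drinfeld module $X\otimes\CA_G$, whose coaction is $1\otimes\Delta_\CA$ and whose action is $a(x\otimes b)=a_2x\otimes a_3bS^{-1}(a_1)$. Every $N\in\sN$ embeds in the $\CA_G$-module $\CA_G\otimes_EN$. We may therefore assume that all the variables come from $\sY_\Gr$.

In that case $\lhd$ is the tensor product of $D(\CA_G)$-modules, and $\CF$ identifies it with $\rhd$. We have $(1\otimes\Delta_\CA)\CF=\CF^{13}\CF^{12}$, which expresses $(gh)^{-1}=h^{-1}g^{-1}$. So under this identification $\CF^{13}$ becomes the associator of $\sY_\Gr$. Moreover
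\be
\CF\sigma\CR_\CA=\sigma\CR_G^{-1}\CR_\CA=\sigma\CR_E,
\ee
so the map in (2) becomes the braiding. Hence both maps are $E$-linear, and the coherence diagrams follow from the pentagon and hexagon axioms of $\sY_\Gr$.

For linearity, let $Q$ be a mixed complex. The twist $\CF$ acts trivially if either factor is $Q$. The braiding $N\otimes Q\to Q\otimes N$ is $\sigma$. The braiding $Q\otimes M\to M\otimes Q$ is $\sigma$ whenever $\delta$ kills $Q$ or $\delta^*$ kills $M$. The linearity assertions now follow from the hexagon axioms.
\end{proof}

By Proposition \ref{Prop:co}, both actions preserve weak equivalences in each variable. So $\CN$ is a $\Fil$-linear $(\CH,\CC)$-bimodule.

\subsection{Invertibility}

The following is an asymptotic form of the Morita equivalence of \cite{Be1,Ga}. We need it for this particular bimodule, so we give a direct proof.

\begin{Prop}\label{Prop:morita}
The $(\CH,\CC)$-bimodule $\CN$ is invertible.
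\end{Prop}

\begin{proof}
Apply Lemma \ref{Lem:rec} to the trivial module $\C\in\CN$. The functor $V\mapsto V\rhd\C$ is restriction to $E$. Its right adjoint sends $N$ to the space $\CO_G\otimes N$ of functions $\phi:G\to N$, with
\be
(g\phi)(h)=\phi(hg),\qquad(e\phi)(h)=(\mathrm{Ad}_he)\,\phi(h),\qquad g\in G,\ e\in E.
\ee
The counit is evaluation at the identity. This right adjoint is exact and preserves sums, so it descends to the localizations. There it is conservative, because the shifts of $\C$ in degree and weight generate $\CN$. Its value on $\C$ is the regular representation $O=\CO_G$, with $E$ acting through the augmentation. Thus $O$ is an algebra in $\CH$, and for every $\CH$-module $\CM$,
\be\label{eq:psi}
\Psi(\CM):=\Fun_\CH(\CN,\CM)\simeq\LMod_O(\CM)\simeq\LMod_O(\CH)\otimes_\CH\CM.
\ee

\emph{Step 1: the functor $\CC\to\Psi(\CN)$, $X\mapsto(-\lhd X)$, is an equivalence.} Its composite with evaluation at $\C$ is the restriction $\CC\to\CN$. This is conservative, and its left adjoint is induced by the exact functor $\CA_G\otimes_E-$. The action of $O$ on $X=\C\lhd X$ is $\CF^{-1}$ followed by the counit, namely
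\be
\phi\otimes x\longmapsto\phi_1\otimes\phi_2x\longmapsto\phi x.
\ee
So the comparison map $O\rhd N\to\CA_G\otimes_EN$ of Lemma \ref{Lem:rec}(2) is $\phi\otimes n\mapsto\phi\otimes n$. It is an isomorphism, since $\CA_G=\CO_G\otimes E$.

\emph{Step 2: $\Psi$ is conservative.} This is a descendability argument in the sense of \cite{Ma}. The trivial representation of $G$ has a finite injective resolution, and injective representations are summands of sums of copies of $O$. So the unit of $\CH$ lies in the thick subcategory generated by such sums. Consequently every $\CH$-module $\CM$ is generated, as a thick subcategory, by the objects underlying $O$-modules.

Suppose that $f:\CM\to\CM'$ is $\CH$-linear and is an equivalence on $O$-modules. If $Y$ is an $O$-module, then $\Hom(X,Y)=\Hom_O(O\rhd X,Y)$, so $f$ is an equivalence on $\Hom(X,Y)$. By thick generation this holds for every $Y$, and $f$ is fully faithful. Its image is thick and contains the objects underlying $O$-modules. So $f$ is an equivalence.

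\emph{Step 3.} Regard $\Psi$ as a functor to $\CC$-modules, right adjoint to $\CN\otimes_\CC-$. By \eqref{eq:psi} it commutes with relative tensor products, so Step 1 shows that the unit of the adjunction is invertible. By Step 2 and a triangle identity, so is the counit. Hence $\CN\otimes_\CC-$ is an equivalence.
\end{proof}

\subsection{Identifying the centers}

\begin{proof}[Proof of Theorem \ref{Thm:center}]
In view of Proposition \ref{Prop:HC}, it remains to treat $\CC$. Let $\CT$ be the category of endofunctors of $\CN$ as a $\CB$-linear $(\CH,\CC)$-bimodule. By Proposition \ref{Prop:morita}, tensoring with $\CN$ gives equivalences
\be
\CZ_\CB(\CH)\xrightarrow{\ \sim\ }\CT\xleftarrow{\ \sim\ }\CZ_\CB(\CC).
\ee
Let $\CB$ be $\Gr$ or $\Fil$. As in Section \ref{sec:hopf}.1, the half-braidings $\sigma\CR_\CA$ define an $E_2$-monoidal functor $\Phi_\CC:\CY_\CB\to\CZ_\CB(\CC)$. The images of $\Phi_\CH(M)$ and $\Phi_\CC(M)$ in $\CT$ are $M\rhd-$ and $-\lhd M$. By Lemma \ref{Lem:bimod}(2), the two functors $\CY_\CB\to\CT$ are isomorphic. Since $\Phi_\CH$ is an equivalence, so is $\Phi_\CC$.

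For $\CB=\Vect$, the assertion follows from Propositions \ref{Prop:HC} and \ref{Prop:morita} and the Morita invariance of the $E_2$-center.
\end{proof}

\begin{Rem}
The center has to be taken $\infty$-categorically. For $G=1$, the module $\bigwedge(\delta^*)$ is a non-split extension in $\sY_\Gr^\heartsuit$ which splits in $\sC^\heartsuit$. By Lemma \ref{Lem:heart}, the functor $\CY_\Gr\to\CC$ is not faithful on homotopy categories. The forgetful functor from an ordinary Drinfeld center is always faithful.
\end{Rem}

\section{The braiding and its enhancements}\label{sec:braid}

\subsection{The Boyarchenko--Drinfeld braiding}

We recall the construction of \cite[Appendices A and B]{BoD}, transcribed to D-modules. Consider the correspondence
\be
(G/G_{ad})^2\xleftarrow{\ p\ }G^2/G_{ad}\xrightarrow{\ \mu\ }G/G_{ad},
\ee
where $\mu$ is multiplication. Convolution is $M*N=\mu_*p^*(M\boxtimes N)$, with $p^*$ the left adjoint of $p_*$. Put $\tau(g,h)=(h,g)$ and $\xi(g,h)=(g,g^{-1}hg)$, so that $\mu\xi=\mu\tau$. Conjugating $(g,h)$ by $(1,g)\in G^2$ defines a 2-isomorphism $p\Rightarrow p\xi^{-1}$, and hence an isomorphism
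\be
f:p^*(M\boxtimes N)\to\xi_*p^*(M\boxtimes N).
\ee
The braiding is
\be
\beta_{M,N}:M*N\xrightarrow{\mu_*f}\mu_*\xi_*p^*(M\boxtimes N)=\mu_*\tau_*p^*(M\boxtimes N)\cong N*M.
\ee
The twist $\vartheta$ is induced by the 2-automorphism of the identity of $G/G_{ad}$ which conjugates $g$ by $g$.

We use the chain-level description of these operations from \cite[Section 7.6.11]{BeD} and \cite[Section 2.2.1]{Niu}, on which the third equivalence in \eqref{eq:niu} is based. For an affine group $Q$ acting on a smooth affine variety $X$, an object on $X/Q$ is a DG $\CA_X$-module $N$ with a descent datum $\phi_N:\mathrm{pr}^*N\to\mathrm{act}^*N$ over $Q\times X$. Inverse images are extensions of scalars along maps of algebras of forms. Direct images along equivariant maps are restrictions of scalars, and $\boxtimes$ is $\otimes$. A 2-isomorphism given by a $Q$-valued function acts by the pullback of $\phi_N$ along that function.

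The descent datum amounts to a coaction $n\mapsto n_0\otimes n_1$ of $\Omega_Q$, that is, to an action of the graded group $T[1]Q$. For $X=Q=G$, the $R$-matrix $\CR_\Omega$ and the ribbon element $\theta$ of $\AGG$ act by \cite[Section 4.1 and Appendix A.3]{Niu}
\be\label{eq:R}
\CR_\Omega(m\otimes n)=n_1m\otimes n_0,\qquad\theta(n)=S(n_1)n_0.
\ee

\begin{Prop}\label{Prop:BD}
On $\sY_\Fil$ we have $\beta=\sigma\CR_\Omega$ and $\vartheta=\theta^{-1}$.
\end{Prop}

\begin{proof}
The object $p^*(M\boxtimes N)$ is the $\Omega_G\otimes\Omega_G$-module $M\otimes N$ with the diagonal coaction. The map $f$ is the pullback of the descent datum of $M\boxtimes N$ along $(g,h)\mapsto((1,g),(g,h))$. It is therefore
\be
1\otimes\phi_N:\mathrm{pr}_1^*M\otimes_{\Omega_{G\times G}}\mathrm{pr}_2^*N\longrightarrow\mathrm{pr}_1^*M\otimes_{\Omega_{G\times G}}\mathrm{act}^*N.
\ee
Since $\mathrm{act}=\mathrm{pr}_2\,\xi^{-1}$, we have $\mathrm{act}^*N=\xi_*(\Omega_G\otimes N)$. In these terms $\phi_N$ is the extension of the coaction that is linear over the first copy of $\Omega_G$, namely $\omega\otimes n\mapsto n_1\omega\otimes n_0$. Tensoring with $M$ over that copy gives $f(m\otimes n)=n_1m\otimes n_0$.

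The functors $\mu_*$, $\xi_*$ and $\tau_*$ do not change underlying complexes. The identification $\mu_*\xi_*=\mu_*\tau_*$ is the identity on them, and $\tau_*(M\boxtimes N)\cong N\boxtimes M$ is $\sigma$. Hence $\beta=\sigma\CR_\Omega$.

Similarly, $\vartheta_N$ is the pullback of $\phi_N$ along $g\mapsto(g,g)$, which is $n\mapsto n_1n_0$. By the cocycle condition its inverse is the pullback along $g\mapsto(g^{-1},g)$, which is $n\mapsto S(n_1)n_0$.
\end{proof}

This proves Theorem \ref{Thm:main}(1). The category $\sY_\Fil$ is balanced, with twist $\theta^{-1}$. So $\CY_\Fil$ is framed $E_2$-monoidal, and it is an enhancement of the balanced category $\CD_\hbar(G/G_{ad})^\Cx$.

\subsection{Uniqueness}

Let $\CP$ be the operad $E_1$ if $\sX$ is $\sC$ or $\sH$, and the operad $E_2$ if $\sX=\sY_\CB$. For $\sX=\sY_\Fil$ we also allow the framed $E_2$ operad. Let $\sA\subset\sX^\heartsuit$ consist of the objects of at most countable dimension. It is an essentially small abelian category, closed under tensor products and containing the unit.

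\begin{Thm}\label{Thm:unique}
Let $\CX'$ be a $\CP$-monoidal enhancement of the homotopy category $h\CX$, with equivalence $\varphi:h\CX\to h\CX'$. Then there is a $\CP$-monoidal equivalence $\CX\simeq\CX'$ which agrees with $\varphi$ on $\sA$. If $\CX$ and $\CX'$ are linear over $\CB=\Vect$, $\Gr$ or $\Fil$, and $\varphi$ is $h\CB$-linear as a $\CP$-monoidal functor, then this equivalence can be chosen $\CB$-linear.
\end{Thm}

\begin{proof}
We present $\CX$ and $\CX'$ as the same localization of one $\CP$-monoidal $\infty$-category.

\emph{Step 1: $D^b(\sA)\to\CX$ is fully faithful, and $\sA$ contains a set $\Sigma$ of compact generators.} Comodules are locally finite, and $\CA_G$ and $K_G$ have countable dimension. So a countable subset of an object of $\sX^\heartsuit$ lies in a subobject belonging to $\sA$. Hence, for any epimorphism $X\to Y$ with $Y\in\sA$, some subobject of $X$ lying in $\sA$ surjects onto $Y$. By the standard criterion for Serre subcategories, $D^b(\sA)\to D^b(\sX^\heartsuit)$ is fully faithful. Now use Lemma \ref{Lem:heart}. For $\sC$ and $\sH$, let $\Sigma$ consist of the noetherian objects. For $\sY_\CB$, let it consist of the objects $L(V)$ of \eqref{eq:free}, with $V\in\sH^\heartsuit$ finite-dimensional.

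\emph{Step 2: a $\CP$-monoidal functor to $\CX'$.} There are no negative Ext groups between objects of $\varphi(\sA)$. So these objects span a full subcategory of $\CX'$ with discrete mapping spaces. It is a $\CP$-subalgebra, and it coincides with its homotopy category. A $\CP$-structure on an ordinary category is just a monoidal, braided or balanced structure. Therefore $\varphi$ gives a fully faithful $\CP$-monoidal functor $i:\sA\to\CX'$.

Give $\widehat\sA=\Fun(\sA^{op},\mathrm{Sp})$ the Day convolution structure. By \cite[Section 4.8.1]{HA}, $i$ extends to a colimit-preserving $\CP$-monoidal functor $q':\widehat\sA\to\CX'$.

\emph{Step 3: $i$ extends to a fully faithful exact functor $\rho:D^b(\sA)\to\CX'$.} The functor $i$ preserves finite sums. A short exact sequence $X\to Y\to Z$ in $\sA$ is sent to part of a distinguished triangle. Since $\Hom(iX[1],iZ)=0$, there is only one homotopy class of maps from the cofiber of $iX\to iY$ to $iZ$ extending $iY\to iZ$. That map is thus invertible, and $i$ sends short exact sequences to cofiber sequences. The $\infty$-category $D^b(\sA)$ is universal among stable $\infty$-categories receiving a functor from $\sA$ with these two properties \cite[Section 7.4]{BCKW}. This gives $\rho$.

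Compare the exact functor $\varphi^{-1}\circ h\rho$ with the embedding of Step 1. They agree on $\sA$. They agree on $\Ext^1$, because the third map of a distinguished triangle on $X\to Y\to Z$ is unique when $\Hom(X[1],Z)=0$ \cite[Corollaire 1.1.10]{BBD}. They agree on all $\Ext^n$ with $n\geq1$, because each class in $D^b(\sA)$ is a Yoneda product of classes of degree one. So $\rho$ is fully faithful on shifts of objects of $\sA$, and hence on $D^b(\sA)$.

\emph{Step 4: $q'$ is a localization whose kernel does not depend on $\CX'$.} The universal property just used says that $\Ind\,D^b(\sA)$ is the Bousfield localization of $\widehat\sA$ at the set of maps expressing those two properties. The functor $q'$ factors as
\be
\widehat\sA\longrightarrow\Ind\,D^b(\sA)\xrightarrow{\ \tilde\rho\ }\CX',
\ee
where $\tilde\rho$ extends $\rho$. Compactness and generation are detected in homotopy categories, so $\rho(\Sigma)$ is a set of compact generators of $\CX'$. For $s\in\Sigma$, the map
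\be
\Hom(s,Y)\to\Hom(\rho s,\tilde\rho Y)
\ee
is an equivalence for $Y\in D^b(\sA)$ by Step 3. By compactness it is an equivalence for all $Y$.

Let $j$ be the inclusion of the localizing subcategory generated by $\Sigma$, and let $j^R$ be its right adjoint. We have just seen that $\tilde\rho j$ is an equivalence and that $\tilde\rho$ kills the right orthogonal $\Sigma^\perp$. Hence $\tilde\rho\simeq(\tilde\rho j)j^R$. So $\tilde\rho$ is a localization with kernel $\Sigma^\perp$. It follows that $q'$ is the localization at a class $W$ of maps which depends only on $\sA$ and $\Sigma$.

\emph{Step 5.} Since $q'$ is monoidal, tensor products preserve $W$. By Appendix \ref{app:loc}, $q'$ induces a $\CP$-monoidal equivalence $\widehat\sA[W^{-1}]\simeq\CX'$. The same applies to $\CX$ itself, which proves the first assertion.

For the linear version, let $\sA_\CB\subset\CB$ be defined like $\sA$, with complexes placed in weight zero when $\CB=\Vect$. It acts on $\sA$, and the functor $i$ of Step 2 is $\sA_\CB$-linear. Steps 1--4 also present $\CB$ as a localization of $\widehat{\sA_\CB}$. So the pairs $(\CB,\CX)$ and $(\CB,\CX')$ are the same localization of the pair formed by the commutative algebra $\widehat{\sA_\CB}$ and the $\CP$-algebra $\widehat\sA$ over it.
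\end{proof}

Together with \eqref{eq:niu} and Proposition \ref{Prop:BD}, this proves Theorem \ref{Thm:main}(2). It also shows that Theorem \ref{Thm:center} holds for any $\Fil$-linear enhancement of the two convolution categories.

\subsection{Setting $\hbar=1$}

The algebra $\AGG$ is obtained by adjoining $\delta$ to the double $D(\Omega_G)$. The double of $\Omega_G^{dR}$ is $D(\Omega_G)$ with the differential $[\delta,-]$. Let $\sY^{dR}$ be its category of smooth DG modules. A map in $\sY^{dR}$ is a \emph{$D$-quasi-isomorphism} if the exact functor $M\mapsto M\otimes_{\CO_G}D_G$, with the Koszul differential, sends it to a quasi-isomorphism. By \cite[Section 7.6]{BeD}, inverting these maps gives $\CD(G/G_{ad})$, and the tensor product descends to convolution.

\begin{proof}[Proof of Corollary \ref{Cor:one}]
The proof of Proposition \ref{Prop:BD} applies to $\sY^{dR}$ without change and identifies the braiding.

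The commutative algebra $\C[\hbar^{\pm1}]$ in $\Fil$ is idempotent, and its category of modules is $\Vect$. So for a $\Fil$-module $\CX$, the category $\CX[\hbar^{-1}]=\CX\otimes_\Fil\Vect$ is both a localization and a full subcategory of $\CX$. If $\CX$ is an algebra, a bimodule endofunctor of $\CX$ with values in this subcategory is the same as a bimodule endofunctor of $\CX[\hbar^{-1}]$. Hence the canonical $E_2$-monoidal functor
\be
\CZ_\Fil(\CX)[\hbar^{-1}]\to\CZ_\Vect(\CX[\hbar^{-1}])
\ee
is an equivalence. We have $\CC[\hbar^{-1}]=\CD(G)$ and $\CH[\hbar^{-1}]=D(\HC(G))$. By Theorem \ref{Thm:center}, both centers in the corollary are therefore $\CY_\Fil[\hbar^{-1}]$.

Let $\Tot:\sY_\Fil\to\sY^{dR}$ forget the weights and replace the differential $d$ by $d+\delta$. This functor is braided monoidal. The complex of D-modules attached to $\Tot N$ is the specialization at $\hbar=1$ of the one attached to $N$. Thus $\CY_\Fil[\hbar^{-1}]$ is the localization of $\sY_\Fil$ at the maps which $\Tot$ sends to $D$-quasi-isomorphisms. It remains to invert $\Tot$ after localization.

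For $M\in\sY^{dR}$ put $R(M)=\C[z^{\pm1}]\otimes\bigwedge(\varepsilon)\otimes M$. Here $z$ has weight $1$ and degree $0$, $\varepsilon$ has weight $0$ and degree $-1$, and $M$ has weight $0$. Let an element $a\in D(\Omega_G)$ of weight $w$ act by $z^wa$, and put
\be
d=\partial_\varepsilon,\qquad\delta=z(d_M-\partial_\varepsilon).
\ee
Then $d^2=\delta^2=[d,\delta]=0$ and $[\delta,z^wa]=z^{w+1}[d_M,a]$, so $R(M)\in\sY_\Fil$.

The module $\Tot R(M)$ is the cone of the injective endomorphism $1-z$ of $(M[z^{\pm1}],zd_M)$, whose cokernel is $M$. So setting $z=1$ and $\varepsilon=0$ gives a natural $D$-quasi-isomorphism $\pi:\Tot R(M)\to M$. For $N\in\sY_\Fil$, the formula
\be
\eta(x)=z^n(x+\varepsilon\,d_Nx),\qquad x\text{ of weight }n,
\ee
defines a natural map $\eta:N\to R(\Tot N)$ in $\sY_\Fil$, and $\pi\circ\Tot\eta=1$. Hence $\Tot\eta$ is also a $D$-quasi-isomorphism. So $R$ descends to an inverse of $\Tot$.
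\end{proof}

\appendix

\section{Localizations and centers of $\infty$-categories}\label{app}

\subsection{Localizing algebraic structures}\label{app:loc}

The localization $(\sX,W)\mapsto\sX[W^{-1}]$ of an $\infty$-category at a class of maps is a left adjoint and preserves finite products \cite[Proposition 4.1.7.2]{HA}. Suppose that $\sX$ is an algebra over an $\infty$-operad, and that its operations preserve $W$ in each variable. Then $\sX[W^{-1}]$ is an algebra, and the localization functor is initial among algebra maps inverting $W$. This applies equally to modules, to bimodules, and to maps and isomorphisms between them.

It also applies to structures linear over a commutative algebra $\sB$, which is localized at the same time; for the operad of $\sB$-modules see \cite[Section 3.3.3]{HA}. For ordinary categories, $\sB$-linearity means that each operation is $\sB$-linear in each variable, that the constraints for different variables commute, and that the structural isomorphisms respect them. In this paper those constraints are always permutations of tensor factors.

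On an ordinary category, an $E_1$-, $E_2$- or framed $E_2$-structure is the same as a monoidal, braided or balanced structure, and likewise for functors. See \cite[Example 5.1.2.4]{HA} and \cite{SW}.

For a category of DG modules or comodules, localizing at homotopy equivalences gives the DG nerve; this is the cylinder argument of \cite[Proposition 1.3.4.5]{HA}. Localizing at the maps whose cone lies in a triangulated subcategory closed under sums therefore gives the Verdier quotient. It is stable and cocomplete. A DG functor that preserves sums and weak equivalences induces a colimit-preserving functor. An adjunction descends whenever both functors preserve weak equivalences.

\subsection{Centers}\label{app:center}

From now on, categories are presentable and stable, and module functors preserve colimits. Let $\CX$ be an algebra over a symmetric monoidal $\infty$-category $\CB$. Its center is
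\be
\CZ_\CB(\CX)=\Fun_{\CX\otimes_\CB\CX^{rev}}(\CX,\CX).
\ee
It is the universal $\CB$-linear $E_2$-algebra acting on $\CX$ in the $\infty$-category of $\CB$-algebras \cite[Section 5.3.1]{HA}. An action of $\CY$ thus gives an $E_2$-monoidal functor $\CY\to\CZ_\CB(\CX)$. Its underlying functor is adjoint to the bimodule map $\CY\otimes_\CB\CX\to\CX$. The center is also the $E_2$-algebra of endomorphisms of the identity functor of $\CX$-modules, taken linearly over $\CB$-modules. It is therefore Morita invariant.

\subsection{Recognizing categories of module functors}

\begin{Lem}\label{Lem:rec}
Let $\CE$ be a monoidal $\infty$-category generated under colimits by objects with left and right duals. Let $\CM$ and $\CM'$ be left $\CE$-modules, and let $e\in\CM$. Suppose that the functor $P\mapsto P\cdot e$ has a conservative, colimit-preserving right adjoint $r$. Put $A=r(e)$.
\begin{enumerate}
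\item The object $A$ is an algebra, and evaluation at $e$ gives
\be
\Fun_\CE(\CM,\CM')\simeq\LMod_A(\CM')\simeq\LMod_A(\CE)\otimes_\CE\CM'.
\ee
The action on $F(e)$ is $A\cdot F(e)\simeq F(A\cdot e)\to F(e)$, where the last map comes from the counit.
\item Let $\Phi:\CT\to\Fun_\CE(\CM,\CM')$ preserve colimits. Suppose that $u=\mathrm{ev}_e\circ\Phi$ is conservative and has a left adjoint $L$. If the composite
\be
A\cdot X\to A\cdot uL(X)\to uL(X)
\ee
of the unit and the action is invertible for all $X\in\CM'$, then $\Phi$ is an equivalence.
\end{enumerate}
\end{Lem}

\begin{proof}
The projection formula for $r$ holds for dualizable objects, and hence for all objects. So $r$ is $\CE$-linear, and \cite[Proposition 4.8.5.8]{HA} identifies $\CM$ with right $A$-modules in $\CE$, sending $e$ to $A$. Part (1) is now \cite[Theorems 4.8.4.1 and 4.8.4.6]{HA}.

In (2), the Barr--Beck theorem shows that both categories are monadic over $\CM'$. The displayed map underlies the canonical map from the free $A$-module on $X$ to $\Phi L(X)$. So $\Phi$ induces an equivalence of monads, and it is an equivalence by \cite[Corollary 4.7.3.16]{HA}.
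\end{proof}

\end{document}
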